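# The exact cyclicity of the linear center under piecewise linear perturbations with a cubic switching curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider planar piecewise linear differential systems with two zones separated by the curve $y=x^3$. We prove that the maximum number of limit cycles bifurcating from the periodic orbits of the linear center is exactly eight, for perturbations of any order. We also determine the nearby systems that have a period annulus. Finally, for arbitrary piecewise linear systems, we show that the Hilbert number associated with the curve $y=x^n$ is bounded independently of $n$, and that for large $n$ it depends only on the parity of $n$.

## 1. Introduction and statement of the main results

Let $X^+$ and $X^-$ be affine vector fields of the plane. Given a function $\psi$, consider the piecewise linear system

$$
Z(x,y)=\begin{cases}X^+(x,y),& y>\psi(x),\\ X^-(x,y),& y<\psi(x).\end{cases}\tag{1}
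$$

A point of the switching curve $\Sigma=\{y=\psi(x)\}$ is a *crossing point* if both fields are transversal to $\Sigma$ there and point to the same side. All periodic orbits in this paper meet $\Sigma$ only at crossing points. We write $H(n)$ for the supremum of the number of limit cycles of (1) when $\psi(x)=x^n$.

For a straight line, Buzzi, Pessoa and Torregrosa [3] obtained three limit cycles by perturbing the linear center up to order seven. Carmona, Fernández-Sánchez and Novaes [5] proved $H(1)\le8$, and a recent preprint of Xu and Yu [14] gives $H(1)=3$. For oscillating curves there is no bound at all [12]. The case of algebraic curves is Problem 18 in Gasull's list [9], and Novaes [11] gave lower bounds that are quadratic in the degree.

The cubic $y=x^3$ was studied by Bastos, Buzzi, Llibre and Novaes [2]. They perturbed the center $X_0=(y,-x)$ as

$$
X^\pm=X_0+\sum_{i=1}^N\varepsilon^iX_i^\pm,\qquad X_i^\pm\ \text{affine},\tag{2}
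$$

and found three limit cycles at first order and seven at second order. Andrade, Cespedes, Cruz and Novaes [1] continued the Melnikov analysis up to order six and obtained an eighth. They also gave lower bounds for $H(n)$ which, for $n\ge4$, depend only on the parity of $n$.

This leaves two questions. Do higher orders produce more limit cycles? Does $H(n)$ grow with $n$? We answer both. Identify $Z=(X^+,X^-)$ with a point of $\mathbb R^{12}$ and put $Z_0=(X_0,X_0)$.

**Theorem A.** *Let $\psi(x)=x^3$. Every compact set $K\subset\mathbb R^2\setminus\{0\}$ admits a neighborhood $U$ of $Z_0$ such that (i) and (ii) hold.*

*(i) Each $Z\in U$ has at most eight limit cycles meeting $K$, counted with multiplicity.*

*(ii) If $Z\in U$ has a non-isolated periodic orbit meeting $K$, then $X^+$ and $X^-$ are centers, and either both vanish at the origin or they are proportional.*

*Moreover:*

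*(iii) There is a family (2) with $N=6$ that has eight hyperbolic limit cycles for small $\varepsilon\ne0$, tending to eight distinct circles.*

Thus the period annulus of the linear center has cyclicity exactly eight, and no Melnikov function of higher order can improve on [1]. The lower bound eight is due to [1]; we include a short independent proof. The new content is the upper bound, which holds at all orders.

**Theorem B.** *For every $k$ there is a constant $B(k)$ such that system (1) has at most $B(k)$ limit cycles whenever $\psi$ is a polynomial with at most $k$ monomials, of any degree. In particular $\sup_nH(n)<\infty$. Moreover, $H(n+2)=H(n)$ for all sufficiently large $n$.*

These results do not determine $H(3)$, since Theorem A says nothing about limit cycles near the origin, near infinity, or in systems far from $Z_0$. The constant $B(k)$ is not explicit.

To prove Theorem A we divide the displacement function by its size and describe all possible limits. This idea comes from the theory of Bautin ideals of smooth systems [8, 13]. Here the limits do not form a vector space, so the Chebyshev theory used in [1, 2] is not enough. We bound their zeros by means of a quadratic inequality satisfied by their coefficients. Theorem B combines a topological argument with o-minimality, in the spirit of Khovanskii's theory [10], which was applied to piecewise linear Liénard systems in [4].

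Section 2 describes the limits, Section 3 proves Theorem A, and Section 4 proves Theorem B. Zeros are always counted with multiplicity.

## 2. The displacement function at all orders

In this section and the next, $\psi(x)=x^3$.

An affine field $X$ close to $X_0$ has a unique complex coordinate $\zeta=y+ax+b$ such that
$$
X\zeta=\omega(k+i)\zeta,
$$
where $a=a_1+ia_2$ is close to $i$, $b\in\mathbb C$ and $k\in\mathbb R$ are close to $0$, and $\omega$ is close to $1$. The numbers $(a,b,k,\omega)$ are analytic coordinates on the space of fields, and $\omega$ does not affect the orbits.

Start at $(s,s^3)$ with $s>0$. The forward orbit of $X^-$, and the backward orbit of $X^+$, return to $\Sigma$ at a point $(u,u^3)$ with $u$ close to $-s$. Write
$$
s=\sigma+t,\qquad u=\sigma-t,\qquad w=t^2,
$$
where $t$ ranges over a compact interval $J\subset(0,\infty)$. The values of $\zeta$ at the two points are $M+T$ and $M-T$, with
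$$
M=\sigma(3w+a+\sigma^2)+b,\qquad T=t(w+a+3\sigma^2).
$$
Their quotient is $(M-T)/(M+T)=e^{(k+i)\theta}$, where $\theta$ is close to $\pi$ for $X^-$ and to $-\pi$ for $X^+$. Eliminating $\theta$ gives

$$
\operatorname{Re}\big[(1+ik)\operatorname{artanh}z\big]=\nu,\qquad z=M/T,\tag{3}
$$

where $\nu$ takes the values

$$
\nu^\pm=\pm\tfrac{\pi}{2}k^\pm.\tag{4}
$$

For now we regard $k$ and $\nu$ as independent. We replace $(a,b)$ by the coefficients of the real linear polynomials
$$
\begin{aligned}
g(w)&=g_1w+g_0=(4a_1+2ka_2)w+|a|^2,\\
\ell(w)&=\ell_1w+\ell_0=-\operatorname{Re}\big[(1+ik)b(w+\bar a)\big].
\end{aligned}
$$
This is an analytic change of coordinates, linear in $b$. The field $X_0$ corresponds to $g=1$, $\ell=0$, $k=\nu=0$. Multiplying (3) by $|T|^2/t$ gives

$$
\begin{aligned}
(3w^2+g)\sigma-\ell-3\ell_1\sigma^2&+(10w+g_1-4ka_2)\sigma^3+3\sigma^5\\
&+\frac{|T|^2}{t}\operatorname{Re}\big[(1+ik)(\operatorname{artanh}z-z)\big]=\nu\frac{|T|^2}{t}.
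\end{aligned}\tag{5}
$$

By the implicit function theorem, (5) has an analytic solution $\sigma(t;g,k,\ell,\nu)$ near $0$. It is odd in $(\ell,\nu)$, because (3) is invariant under $(\sigma,b,\nu)\mapsto-(\sigma,b,\nu)$.

Let $\sigma^\pm$ be the solutions corresponding to $X^\pm$, and define the displacement function $d=\sigma^+-\sigma^-$. For a suitable $J$ and $Z$ close to $Z_0$, the periodic orbits meeting $K$ correspond to zeros of $d$ in $J$, with the same multiplicities.

We write $\Delta g=g^+-g^-$, and similarly $\Delta k,\Delta\ell,\Delta\nu$. Put
$$
G=1+3w^2,\qquad P_\ell=6w(\ell_1w+\ell_0)^3+(1+w^2)(\ell_1-3\ell_0w)^3 .
$$

**Proposition 1.** *Let $\ell=\ell^-$, $\nu=\nu^-$ and*
$$
\rho=|\Delta\nu|+|\Delta\ell|+(|\ell|+|\nu|)\,|\Delta g|+(|\nu|+|\ell|^3)\,|\Delta k|.
$$
*As $Z\to Z_0$ we have, in every $C^m(J)$ norm,*

$$
\begin{aligned}
d={}&\frac{G\,\Delta\ell-\ell\,\Delta g}{G^2}+\frac{t\big(\Delta\nu\,(1+w^2)-\nu\Delta k\,w\big)}{G}\\
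&+\frac{\nu t\big(\tfrac12\Delta g_1(w^3-w)+2\Delta g_0\,w^2\big)}{G^2}+\frac{2\,\Delta k\,P_\ell}{3wG^4}+o(\rho).
\end{aligned}\tag{6}
$$

*Proof.* By (5), the part of $\sigma$ that is linear in $(\ell,\nu)$ is

$$
\sigma_1=\frac{\ell+\nu t\big(w^2+(\tfrac12g_1-ka_2)w+g_0\big)}{3w^2+g}.\tag{7}
$$

When $\nu=0$ it does not depend on $k$, so in that case we also need the cubic part $\sigma_3$.

Let $\nu=0$. By (3), the linear part of $z$ has the form $(k+i)\phi$ with $\phi$ real. Since $\operatorname{Re}[(1+ik)(k+i)^3]=-2k(1+k^2)$, equation (5) gives
$$
(3w^2+g)\sigma_3=3\ell_1\sigma_1^2-(10w+g_1-4ka_2)\sigma_1^3+\tfrac23k(1+k^2)\,t\,|w+a|^2\phi^3 .
$$
At $g=1$, $k=0$ we have $\sigma_1=\ell/G$ and $b=-\ell_1-i\ell_0$. The real part of the identity $\sigma_1(3w+i)+b=i\phi t(w+i)$ then gives $t\phi=(\ell_1-3\ell_0w)/G$. Hence, at $g=1$, $k=0$,
$$
\partial_k\sigma_3=\frac{4\sigma_1^3+\frac23t(1+w^2)\phi^3}{G}=\frac{2P_\ell}{3wG^4}.
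$$

Combining this with (7) and the oddness of $\sigma$, we obtain
$$
\begin{aligned}
\partial_{\ell_j}\sigma&=\frac{w^j}{G}+o(1),\qquad \partial_\nu\sigma=\frac{t(1+w^2)}G+o(1),\\
\partial_{g_1}\sigma&=\frac{-w\ell+\frac12\nu t(w^3-w)}{G^2}+o(|\ell|+|\nu|),\\
\partial_{g_0}\sigma&=\frac{-\ell+2\nu tw^2}{G^2}+o(|\ell|+|\nu|),\\
\partial_k\sigma&=-\frac{\nu tw}{G}+\frac{2P_\ell}{3wG^4}+o(|\nu|+|\ell|^3).
\end{aligned}
$$
Now pass from the parameters of $X^-$ to those of $X^+$ along two segments, changing first $(g,k)$ and then $(\ell,\nu)$. Integrating these derivatives gives (6). ∎

Let $\mathcal V$ be the space spanned by
$$
1,\ t^2,\ t^3,\ t^4,\ t^5,\ t^6,\ t^7,\ t+3t^9 .
$$
This is the space found at second order in [2]. Let $\mathcal F$ be the set of functions

$$
f(w)=P_\ell(w)+wG^2c(w)+w^{3/2}G^3\big(A(1+w^2)+Bw\big),\tag{8}
$$

where $\ell_0,\ell_1,A,B\in\mathbb R$ and $c$ is a real polynomial of degree at most three. The set $\mathcal F$ is closed under multiplication by real numbers.

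**Proposition 2.** *Let $Z_i\to Z_0$ with $\rho_i>0$. Along a subsequence, $d_i/\rho_i$ converges in every $C^m(J)$ to a function $F\not\equiv0$. Either $G^2F\in\mathcal V$ or $wG^4F\in\mathcal F$.*

*Proof.* Pass to a subsequence along which the bounded quantities
$$
\frac{\Delta\ell}{\rho},\quad\frac{\ell\,\Delta g}{\rho},\quad\frac{\Delta\nu}{\rho},\quad\frac{\nu\Delta k}{\rho},\quad\frac{\nu\Delta g}{\rho},\quad\Big(\frac{2\Delta k}{3\rho}\Big)^{1/3}\ell
$$
converge. The norm of the polynomial $\ell\,\Delta g$ is comparable to $|\ell||\Delta g|$, so the limits are not all zero. Let $\ell^*$ be the last limit. By (6), $d_i/\rho_i$ converges to some $F$.

Suppose $\ell^*\neq0$. Then $|\nu\Delta k|\le\rho=O(|\ell|^3|\Delta k|)$, so $\nu=O(|\ell|^3)$ and $\nu\Delta g=o(\rho)$. Thus $wG^4F\in\mathcal F$. The polynomial $P_{\ell^*}$ is not divisible by $wG^2$: either $P_{\ell^*}(0)\ne0$, or it is a nonzero multiple of $6w-27w^3-27w^5$. Hence $F\not\equiv0$.

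Suppose $\ell^*=0$. The part of $G^2F$ that is odd in $t$ is a combination of
$$
t(1+w^2)G,\qquad twG,\qquad t(w^3-w),\qquad tw^2 .
$$
These functions form a basis of the odd part of $\mathcal V$. The even part of $G^2F$ has the form $GL-L'L''$, where $L,L',L''$ are real polynomials in $w$ of degree at most one. Thus $G^2F\in\mathcal V$. Since $G$ is irreducible over $\mathbb R$, the even part vanishes only if $L=L'L''=0$. So $F\equiv0$ would force all six limits to vanish. ∎

## 3. Bifurcation of limit cycles

A nonzero element of $\mathcal V$ has at most seven positive zeros [2]. Indeed, the operator $\prod_{j\in\{0,2,\dots,7\}}(t\frac d{dt}-j)$ annihilates the seven monomials and sends $t+3t^9$ to $720t(1+189t^8)$. The claim then follows from Rolle's theorem and Descartes' rule. The main step is the corresponding bound for $\mathcal F$.

**Proposition 3.** *A nonzero element of $\mathcal F$ has at most eight positive zeros.*

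*Proof.* Let $f$ be as in (8), and define
$$
\Phi=w^{-3/2}f,\qquad h=\frac{w^{5/2}\Phi'}{G}=\frac{wf'-\frac32f}{G}.
$$
Primes denote derivatives with respect to $w$, and all zeros considered are positive.

**Step 1: an inequality for the coefficients of $h$.** We have
$$
\begin{aligned}
P_\ell={}&\ell_1^3(1+w^2+6w^4)+9\ell_0(\ell_1^2-\ell_0^2)(w^3-w)\\
&+9\ell_1\ell_0^2(5w^2+3w^4)-3\ell_0^3\,wG^2 .
\end{aligned}
$$
The linear map $f\mapsto h$ acts as follows:
$$
\begin{aligned}
1+w^2+6w^4&\mapsto-\tfrac32+5w^2,& w^3-w&\mapsto\tfrac12w,\\
5w^2+3w^4&\mapsto\tfrac52w^2,& w^{j+1}G^2&\mapsto(j-\tfrac12)w^{j+1}+(3j+\tfrac{21}2)w^{j+3}.
\end{aligned}
$$
Including the last term of (8), we find

$$
h=\sum_{j=0}^6p_jw^j+w^{5/2}\big[B(1+24w^2+63w^4)+A(20w+84w^3+72w^5)\big].\tag{9}
$$

Set
$$
\gamma=\tfrac43p_0+\tfrac25p_2-\tfrac2{135}p_4+\tfrac2{1053}p_6 .
$$
The formulas above give $p_0=-\frac32\ell_1^3$ and $\gamma=9\ell_1\ell_0^2$. Therefore

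$$
p_0\,\gamma\le0.\tag{10}
$$

From now on we assume that $f$ has at least nine zeros, and we derive a contradiction with (10).

**Step 2: the seventh derivative.** From (9), $h^{(7)}=\frac{315}{128}w^{-9/2}r$, where
$$
r=BD+AwE,\qquad D=5+216w^2+27027w^4,\qquad E=463320w^4-2772w^2-100 .
$$
If $A=0$, then either $r$ has no zeros or $h$ is a polynomial of degree at most six. In both cases Rolle's theorem shows that $f$ has at most eight zeros. Replacing $f$ by $-f$ if necessary, we may therefore assume $A>0$. Then $\Phi,h,h',\dots,h^{(7)}$ are all positive for large $w$.

The polynomial $E$ has exactly one positive zero, and it is smaller than $1/7$. Beyond that zero, $wE/D=w\,(E/w^4)/(D/w^4)$ has positive derivative and tends to infinity. Consequently:

- if $B<0$, then $r$ has exactly one zero and is negative before it;
- if $B\ge0$, then all zeros of $r$ lie in $(0,1/7)$.

By Rolle's theorem, $h^{(j)}$ has at least $8-j$ zeros for $0\le j\le7$. Let $\eta_j$ be its $(8-j)$-th largest zero. Let $x_0\le x_1$ be the ninth and eighth largest zeros of $\Phi$. Again by Rolle's theorem,
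$$
x_0\le\eta_0\le\eta_1\le\dots\le\eta_7 .
$$

**Step 3: auxiliary functions.** Put
$$
K_0=-\tfrac23w^{-3/2}+6w^{1/2},\qquad K_1=\tfrac43w^{-1/2}+4w^{3/2},\qquad K_j=\int_0^wK_{j-1}\quad(j\ge2).
$$
Then $\Phi'=hK_0'$. For $j\ge1$ we have $K_j'=K_{j-1}$ and $K_j>0$. For $2\le j\le7$ define
$$
N_j=\Phi-\sum_{i=0}^{j-1}(-1)^ih^{(i)}K_i,\qquad\text{so that}\qquad N_j'=(-1)^jh^{(j)}K_{j-1}.
$$
The function $\Phi$ equals $A$ plus the termwise primitive of $hK_0'$. The monomials $1$ and $w$ of $h$ contribute nothing to $N_j$, and the other monomials contribute $O(w^{1/2})$. Hence $N_j(0^+)=A$. Since $K_6=128\big(w^{9/2}/2835+w^{13/2}/45045\big)$, we get

$$
N_7(w)=A-\int_0^w\Big(\frac19+\frac{x^2}{143}\Big)r(x)\,dx.\tag{11}
$$

We claim that

$$
N_j>0\quad\text{on }(0,\eta_j],\qquad 2\le j\le7.\tag{12}
$$

Consider first $j=7$. If $B<0$, then $r<0$ on $(0,\eta_7)$ and the claim follows from (11). If $B\ge0$, then $\eta_7<1/7$ and $E\le0$ on $(0,\eta_7]$. Since $-E\le20D$, the equation $r(\eta_7)=0$ gives $B\le20A\eta_7<3A$. The weight in (11) is smaller than $1/8$ on $(0,1]$, and $\int_0^{1/7}D<5/4$. Thus $N_7>A-\frac{15}{32}A>0$ on $(0,\eta_7]$.

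Now suppose that (12) holds for $j+1$ but fails for $j$. Then $N_j$ attains a nonpositive minimum over $(0,\eta_j]$ at some point $\xi$. This point is either $\eta_j$ or a critical point of $N_j$. In both cases $h^{(j)}(\xi)=0$, so $N_{j+1}(\xi)=N_j(\xi)\le0$, a contradiction. This proves (12).

**Step 4: $x_1>1$.** Recall that $N_2=\Phi-hK_0+h'K_1$.

If $x_0=x_1$, then $\Phi$ and $h$ vanish at $x_1$, and (12) gives $h'(x_1)>0$. So $x_1$ is a zero of multiplicity exactly two, and $\Phi>0$ on both sides of it. But exactly seven zeros then lie to the right of $x_1$, which forces $\Phi<0$ just after $x_1$. This is a contradiction.

Hence $x_0<x_1$, and exactly eight zeros lie in $[x_1,\infty)$. It follows that $\Phi>0$ on $(x_0,x_1)$ and $h(x_0)\ge0\ge h(x_1)$. Define
$$
\varphi=K_1-wK_0=2w^{-1/2}(1-w^2),\qquad S=\varphi h+w\Phi .
$$
Since $\varphi'=-wK_0'$, we have
$$
S'=\varphi h'+\Phi,\qquad (S/K_1)'=\varphi N_2/K_1^2 .
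$$

Suppose $x_1\le1$. Then $S(x_0)\ge0\ge S(x_1)$. Put $\xi=\min(\eta_1,x_1)\in[x_0,x_1]$. By (12), $S/K_1$ is strictly increasing on $(x_0,\xi)$.

If $\xi<x_1$, then the seventh largest zero of $h'$ is $\xi$, while its six largest zeros lie in $[x_1,\infty)$ by Rolle's theorem. So $h'>0$ on $(\xi,x_1)$, and $S$ is strictly increasing there. In all cases we obtain $S(x_1)>0$, a contradiction.

**Step 5: $B<0$.** Suppose $B\ge0$. Then $h^{(7)}$ has no zeros in $[1,\infty)$, while $\Phi$ has eight zeros in $(1,\infty)$. By Rolle's theorem, $\Phi$ has exactly eight zeros in $[1,\infty)$, each $h^{(j)}$ has exactly $7-j$, and none of these zeros equals $1$. Therefore
$$
\Phi(1)>0,\qquad(-1)^jh^{(j)}(1)<0\quad(0\le j\le6).
$$
As $K_j(1)>0$ for all $j\ge0$, this gives $N_7(1)>0$. On the other hand, (11) gives
$$
N_7(1)\le A-A\Big(\frac{77220}{9}-\frac{693+50}{8}\Big)<0,
$$
a contradiction.

**Step 6: signs of derivatives at $w=1$.** Now $h^{(7)}$ has exactly one zero, so $h^{(j)}$ has exactly $8-j$ zeros. By Step 4, at least seven zeros of $h$ lie in $(1,\infty)$. If $p_0=h(0)$ were zero, then $h'$ would have eight zeros. Hence $p_0\neq0$, and the parity of the number of zeros of $h$ gives $p_0>0$.

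For $0\le j\le6$ let $V_j=w^{j+1}(h/w)^{(j)}$. Then
$$
V_j'=w^jh^{(j+1)},\qquad V_j(0^+)=(-1)^jj!\,p_0 .
$$
The function $V_j$ has at least $8-j$ zeros, of which at least $7-j$ lie in $(1,\infty)$, while $V_j'$ has exactly $7-j$ zeros. So $V_j$ is strictly monotone up to its first zero, and it has at most one zero in $(0,1]$. It follows that $(-1)^j\big(V_j(1)-V_j(0^+)\big)<0$. In terms of $v=(h-p_0)/w$, this reads

$$
(-1)^jv^{(j)}(1)<0,\qquad0\le j\le6.\tag{13}
$$

Write $(\lambda)_6=\lambda(\lambda-1)\cdots(\lambda-5)$. For $\lambda=\frac32,\frac52,\dots,\frac{13}2$, the numbers $\frac{64}{45}(\lambda)_6$ are
$$
7,\ -5,\ 7,\ -21,\ 231,\ 3003 .
$$
By (9), the case $j=6$ of (13) is therefore $14728B+214352A<0$. In particular,

$$
B<-14A.\tag{14}
$$

**Step 7: conclusion.** For a finite sum of real powers of $w$, let $\Gamma$ denote $\frac25$ times the coefficient of $w$, minus $\frac2{135}$ times that of $w^3$, plus $\frac2{1053}$ times that of $w^5$. Then $\gamma=\frac43p_0+\Gamma(v)$.

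Let $\tau v$ be the Taylor polynomial of degree five of $v$ at $w=1$. For $0\le j\le5$,
$$
\Gamma\big((1-w)^j\big)=-\tfrac25j+\tfrac2{135}\tbinom j3-\tfrac2{1053}\tbinom j5\le0 .
$$
Together with (13), this gives $\Gamma(\tau v)\ge0$.

The coefficient of $w^i$ in $\tau(w^\lambda)$ is a polynomial of degree five in $\lambda$, equal to $\delta_{i\lambda}$ for $\lambda=0,\dots,5$. By Lagrange interpolation, for non-integer $\lambda$,
$$
\Gamma\big(w^\lambda-\tau(w^\lambda)\big)=-\frac{(\lambda)_6}{120}\,q_\lambda,\qquad
q_\lambda=\frac2{\lambda-1}-\frac4{27(\lambda-3)}+\frac2{1053(\lambda-5)} .
$$
Hence
$$
\begin{aligned}
-\tfrac{512}{3}\,\Gamma(v-\tau v)={}&B\big(7q_{3/2}+168q_{7/2}+14553q_{11/2}\big)\\
&+A\big(-100q_{5/2}-1764q_{9/2}+216216q_{13/2}\big).
\end{aligned}
$$
These six numbers $q_\lambda$ are positive, with $q_{11/2}>0.38$ and $q_{13/2}<0.33$. So the right-hand side is less than $5530B+71352A$, which is negative by (14).

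Thus $\Gamma(v)>0$, and $\gamma>\frac43p_0>0$. This contradicts (10). ∎

**Proposition 4.** *There is $f\in\mathcal F$ with $\ell\ne0$ and $B<0$ that has eight simple positive zeros.*

*Proof.* The elements of $\mathcal F$ with $\ell_1=0$ form a vector space. With $P=6w-27w^3-27w^5$, this space contains
$$
Q=\tfrac19(6wG^2-P)=7w^3+9w^5,\qquad R=7w^3G^2-Q=33w^5+63w^7 .
$$
For small $\delta>0$, the function $R-\delta w^4G^2$ is negative near $0$, positive at $1$, and negative near infinity. Add to it, one after another, multiples of
$$
Q,\qquad w^{5/2}G^3,\qquad w^2G^2,\qquad w^{3/2}G^3(1+w^2),\qquad wG^2 .
$$
Their orders at $w=0$ are $3,\frac52,2,\frac32,1$. If the coefficients alternate in sign and decrease fast enough, each step preserves the previous sign changes and creates a new one near $0$. We obtain seven sign changes, with $\ell_0\neq0$ and $B\ne0$.

Finally, $f(0)=\ell_1^3$, so a small $\ell_1$ of the appropriate sign creates an eighth sign change. By Proposition 3 the eight zeros are simple. Replacing $f$ by $-f$ if necessary, we have $B<0$. ∎

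*Proof of Theorem A.* (i) Suppose that $Z_i\to Z_0$ and that each $Z_i$ has at least nine limit cycles meeting $K$, counted with multiplicity. Then $d_i\not\equiv0$, so $\rho_i>0$ for large $i$ by (6). By Rolle's theorem, the limit $F$ of Proposition 2 has at least nine zeros in $J$. This contradicts either the bound for $\mathcal V$ or Proposition 3.

(ii) A non-isolated periodic orbit gives $d\equiv0$, by analyticity. For $Z$ close to $Z_0$, Proposition 2 then forces $\rho=0$. In particular $\nu^+=\nu^-=\nu$, so (4) gives $\Delta k=4\nu/\pi$. Since $\nu\Delta k=0$, we get $k^+=k^-=0$, and both fields are centers.

Moreover, $\ell^+=\ell^-=\ell$, and either $\ell=0$ or $\Delta g=0$. In the first case $b^\pm=0$, so both fields vanish at the origin. In the second case $(a^+,b^+)=(a^-,b^-)$, so the fields are proportional.

(iii) Take $f$ from Proposition 4, with data $\ell,c,A,B$. Choose $\mu>0$ with $B=-4\mu^2/\pi$, and put $\hat\ell=(3\pi/(8\mu))^{1/3}\ell$. Since $\hat\ell\ne0$ and $G$ is irreducible, the map $(L,L')\mapsto GL-\hat\ell L'$ is injective on pairs of real polynomials of degree at most one. By counting dimensions, $c=GL-\hat\ell L'$ for some such pair.

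Define $X^\pm$ by $\omega^\pm=1$, by (4), and by
$$
\nu^\pm=\mu\varepsilon^3\pm\tfrac12A\varepsilon^6,\qquad
\ell^-=\varepsilon\hat\ell,\quad \ell^+=\varepsilon\hat\ell+\varepsilon^6L,\qquad
g^-=1,\quad g^+=1+\varepsilon^5L' .
$$
Then $\Delta k=4\mu\varepsilon^3/\pi$ and $\rho=O(\varepsilon^6)$. Choose $J$ so that its interior contains the eight zeros of $f(t^2)$. Formula (6) gives
$$
d=\varepsilon^6\Big(\frac{f}{wG^4}+o(1)\Big)\quad\text{in }C^1(J).
$$
The fields $X^\pm$ are analytic in $\varepsilon$, and truncating them at order six changes $d$ by $O(\varepsilon^7)$. For the truncated family, $d$ therefore has eight simple zeros tending to those of $f(t^2)$. These give the required hyperbolic limit cycles. ∎

## 4. A bound independent of the degree

In this section, *definable* means definable in the real field expanded by the exponential function and by the restrictions of sine and cosine to $[0,3\pi]$. This structure is o-minimal [7]: every definable subset of $\mathbb R$ is a finite union of points and intervals. Consequently, in a definable family of subsets of $\mathbb R$, the number of connected components is uniformly bounded [6, Chapter 3].

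*Proof of Theorem B.* We allow real exponents, and consider all functions
$$
\psi(x)=\sum_{i=1}^kc_i\,(\operatorname{sgn}x)^{e_i}|x|^{\lambda_i},\qquad e_i\in\{0,1\},
$$
in which each term is constant, is linear, or has $\lambda_i>1$. These $C^1$ functions form a definable family that contains every polynomial with at most $k$ monomials.

A periodic orbit of (1) is a Jordan curve. We use the following consequence: if it crosses an arc transversally and always in the same direction, then it meets that arc at most once. Indeed, at two intersections that are consecutive along the arc, the directions of crossing would be opposite.

*The number of crossings is bounded.* The crossing points of $\Sigma$ form a definable family of sets, so they have at most $m(k)$ connected components. The direction of crossing is constant on each component. Hence a periodic orbit meets $\Sigma$ at most $m(k)$ times. A limit cycle must meet $\Sigma$, because affine fields have no limit cycles.

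*The rotation between crossings is bounded.* Suppose $X^\pm$ has eigenvalues $\alpha\pm i\beta$ with $\beta>0$, and consider the vertical line through its equilibrium. After removing the equilibrium, the part of this line inside the zone of $X^\pm$ has at most two components, each transversal to $X^\pm$. A periodic orbit therefore meets this part at most twice. Nonconstant orbits of $X^\pm$ meet the line at time intervals $\pi/\beta$. So the time $T$ spent in this zone between two consecutive crossings satisfies $\beta T\le3\pi$.

*Definability.* The flow of an affine field is definable, jointly in the field, the initial point and the time, provided that $\beta T\le3\pi$ when the eigenvalues are not real. Thus a single first-order formula expresses that $(x,\psi(x))$ is the leftmost crossing point of a periodic orbit, and similarly that it is any crossing point of one. The formula asserts the existence of at most $m(k)$ crossing points, joined cyclically by orbit arcs lying in the appropriate zones.

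Let $\mathcal P$ be the set of abscissas of crossing points of periodic orbits. A periodic orbit passing close to a crossing point of a given one returns to the same component of the crossing set after one turn, and hence closes there. So a periodic orbit is a limit cycle exactly when the abscissas of its crossing points are isolated in $\mathcal P$.

The abscissas of the leftmost crossing points of the limit cycles therefore form a definable family of discrete subsets of $\mathbb R$. The cardinalities of these sets are bounded by a constant $B(k)$.

Finally, fix $e\in\{0,1\}$. Let $H_e(\lambda)$ be the maximum number of limit cycles for $\psi(x)=(\operatorname{sgn}x)^e|x|^\lambda$, where $\lambda>1$. This function takes finitely many values, and each of its level sets is definable. Hence it is constant for large $\lambda$. Since $H(n)=H_e(n)$ when $n\equiv e\pmod 2$, we conclude that $H(n+2)=H(n)$ for all large $n$. ∎
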